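\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\def\g{\gamma}
\def\G{\Gamma}
\def\l{\lambda}
\def\q{\theta}
\def\n{\nabla}
\def\p{\partial}
\def\ot{\otimes}
\def\op{\oplus}
\def\bC{{\mathbb C}}
\def\tr{{\rm tr}}
\def\Spin#1{{\mathrm{Spin}}(#1)}
\def\head#1{\medskip\noindent{\bf #1}\par\nobreak\noindent}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Faithful super self-duality for Yang-Mills fields}\\[5pt]
{\Large\bf in arbitrary dimension}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{quote}
{\bf Abstract\,:}
A super self-duality system is a set of linear relations on a supercurvature
which forces its vector-vector part to be self-dual. We call such a system
{\it faithful} if, conversely, every self-dual gauge field extends to a
solution. We show that every generalised self-duality equation, in every
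dimension $d\ge4$, has a faithful system in $N{=}6$ superspace which involves
only spinor-spinor curvatures and has the full rotational symmetry of the
equation. If this symmetry is not required, the minimal superspace suffices
for all $d\ge12$. Symmetric faithful systems in the minimal superspace are
obtained for all self-dual four-forms in $d{=}8$, including the Spin(7) form,
for the G$_2$ equations in $d{=}7$, and for the Hermitian Yang-Mills and
quaternionic instanton equations in $d=4n\ge8$.
\end{quote}
\end{titlepage}

{\small\tableofcontents}
\vfill\eject

\section{Introduction}
\subsection{Generalised self-duality}

A constant four-form $T$ on $d$-dimensional Euclidean space acts on two-forms
as a symmetric traceless operator. Corrigan, Devchand, Fairlie and Nuyts
\cite{CDFN} observed that a gauge field whose curvature obeys
\begin{equation}
(TF)_{KL}:=\tfrac12\,T_{KLMN}F_{MN}=\l F_{KL}\ ,\qquad \l\neq0\ ,
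\label{sd}
\end{equation}
solves the Yang-Mills equations. The Spin(7), G$_2$ and Hermitian Yang-Mills
equations are of this type.

We shall treat a wider class of equations. Let $V=\bC^d$ be the vector
representation, with orthonormal basis $e_M$, and let $E\subset\wedge^2V$ be
any subspace. An {\it $E$-instanton} is a smooth gauge potential, on an open
subset of ${\mathbb R}^d$, whose curvature two-form lies in $E$ (tensored
with the gauge algebra). Equation \eqref{sd} is the case in which $E$ is an
eigenspace of $T$. The stabiliser of $E$ in $\Spin d$ then contains the
stabiliser $H$ of $T$.

\subsection{Super self-duality}

A flat superspace is specified by a sum $\Sigma$ of spinor modules and a
symmetric equivariant map $\G:\Sigma\times\Sigma\to V$. Its odd derivatives
satisfy $\{\n_t,\n_{t'}\}=\n_{\G(t,t')}$ for $t,t'\in\Sigma$. The
{\it minimal} superspaces are the following \cite{DN}, with $S$ and $S^\pm$
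irreducible:
\begin{itemize}
\addtolength{\itemsep}{-6pt}
\item $d=0\pmod 4$: $\Sigma=S^+\op S^-$, $N{=}1$,
\item $d=5,6,7\pmod 8$: $\Sigma=S\op S$, $N{=}2$,
\item $d=9,10,11\pmod 8$: $\Sigma=S$, $N{=}1$.
\end{itemize}
In the first two cases $\G$ vanishes on each summand. We work over $\bC$ and
impose no reality condition in the odd directions. The gauge algebra is
arbitrary. Covariant derivatives $D=\n+A$ define the curvatures
\begin{equation}
F(t,t')=\{D_t,D_{t'}\}-D_{\G(t,t')}\ ,\quad F(t,v)=[D_t,D_v]\ ,\quad
F(v,w)=[D_v,D_w]\ ,
\end{equation}
where $v,w\in V$. We write $F_{MN}=F(e_M,e_N)$.

Devchand and Nuyts \cite{DN} posed the problem of finding linear conditions
on the first two curvatures which imply \eqref{sd}. Conditions on $F(t,v)$
are of {\it level one}. We reserve the name {\it level two system} for a set
of constant linear relations among the spinor-spinor components $F(t,t')$
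alone. Such a system is invariant under all supertranslations.

The algorithm of \cite{DN} sets to zero each $H$-irreducible component which,
judging by tensor product decompositions, could contribute to the unwanted
part of $F_{MN}$. It is applied there to seventeen pairs $(H,\l)$ with $d>4$.
It gives a level one system for ten of them and a level two system for one.
It gives no level two system for Spin(7), and no algebraic system at either
level for the G$_2$ instanton equation.

A system may also imply much more than \eqref{sd}. We show in section
\ref{s7} that this happens for the Spin(7) instanton system of \cite{DN}. We
therefore call a system {\it faithful for $E$} if, for every gauge algebra,
\begin{description}
\addtolength{\itemsep}{-6pt}
\item{(i)} the superfield $F_{MN}$ of every solution lies in $E$, and
\item{(ii)} every $E$-instanton is the value at $\q=0$ of the vector
potential of a solution defined over the same open set.
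\end{description}

In four dimensions such systems are provided by the self-dual superconnections
of \cite{S,DO}, and we borrow the chiral basis used there. Higher dimensional
analogues, in which the odd directions are not $\Spin d$ spinors, are
discussed in \cite{DN2}. Nishino and Rajpoot \cite{NR} constructed self-dual
multiplets for Spin(7) and G$_2$ by restricting the supersymmetry parameters,
retaining nine and eight of the sixteen supercharges respectively. Baulieu,
Bossard and Martin \cite{BBM} solved Spin(7)-invariant constraints in a
twisted superspace with nine odd directions; these constraints are off-shell
and do not imply \eqref{sd}. We know of no earlier construction for general
$T$.

We shall prove the following three statements.
\begin{description}
\item{(A)} {\it For every $d\ge4$ and every subspace $E\subset\wedge^2V$, the
superspace with $N{=}6$ Dirac spinors carries a level two system which is
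faithful for $E$ and invariant under the stabiliser of $E$ in $\Spin d$.}
\item{(B)} {\it For every $d\ge12$ and every subspace $E\subset\wedge^2V$,
the minimal superspace carries a level two system which is faithful for $E$.}
\item{(C)} {\it The minimal superspace carries a faithful $H$-invariant level
two system for every eigenvalue of every self-dual or anti-self-dual
four-form in $d{=}8$, for both eigenvalues of the {\rm G}$_2$ four-form in
$d{=}7$, and for the Hermitian Yang-Mills and quaternionic instanton
equations in $d=4n\ge8$.}
\end{description}
Statement (A) solves the problem of \cite{DN} for all $d$, $T$ and $\l$, with
a value of $N$ independent of these data. Statement (C) includes all the
examples of \cite{DN} in seven and eight dimensions, in the superspaces used
there.

One cannot use the minimal superspace in every dimension. For $d{=}10$,
$N{=}1$, every solution of the Yang-Mills equations extends to a
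superconnection with $F(t,t')=0$ for all $t,t'$ \cite{Wi,HS}. This applies to
abelian fields of arbitrary constant curvature, so no level two system in
that superspace implies a nontrivial linear condition on $F_{MN}$.

Section \ref{chiral} extracts a general construction from the
four-dimensional case. We prove (A) in section \ref{any}, (B) in section
\ref{twelve} and (C) in sections \ref{eight} and \ref{fourn}. Two pieces of
linear algebra are proved in the appendices.

\section{The d=4 case and chiral systems}\label{chiral}

We write $X\cdot Y$ for the supercommutator and $XX'\cdot Y$ for
$X\cdot(X'\cdot Y)$. The super Jacobi identity says that $X\cdot$ is a
superderivation. In particular, if two odd operators anticommute, so do their
actions. Gamma matrices obey $\{\g_M,\g_N\}=2\delta_{MN}$, and $\g_{MN}$,
$\g_{KLMN}$ denote their antisymmetrised products.

If $B:\Sigma\times\Sigma\to V$ is any bilinear map with
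$B(t,t')+B(t',t)=\G(t,t')$, the odd derivatives may be realised as
\begin{equation}
\n_\alpha=\frac{\p}{\p\q^\alpha}+\q^\beta B^M_{\alpha\beta}\,\p_M\ .
\end{equation}
Different choices of $B$ are related by a shift of $x$ which is quadratic in
$\q$, so they agree at $\q=0$. Given an ordinary gauge field
$D_M=\p_M+A_M(x)$, we obtain a superconnection by putting
\begin{equation}
D_\alpha=\frac{\p}{\p\q^\alpha}+\q^\beta B^M_{\alpha\beta}\,D_M\ ,
\qquad\mbox{so that}\qquad
F_{\alpha\beta}=\q^\g\q^\delta\,B^M_{\alpha\g}B^N_{\beta\delta}\,F_{MN}\ .
\label{ext}
\end{equation}

For $d{=}4$, $N{=}2$, let $P$ and $G$ be the spaces of undotted and dotted
spinors. The spinor-spinor constraints of \cite{DO} are
\begin{equation}
F(P,P)=0\ ,\qquad F(P,G)=0\ ,\qquad F^{ij}_{(\dot\alpha\dot\beta)}=0\ .
\label{four}
\end{equation}
In a chiral basis the field strength occurs at second order in the expansion
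of $F(G,G)$ in the undotted coordinates. The last constraint therefore
restricts $F_{MN}$. This mechanism needs only the following data.

\head{Chiral systems}
In any superspace, let $P,G\subset\Sigma$ be subspaces such that
\begin{equation}
P\cap G=0\ ,\qquad \G(P,P)=\G(G,G)=0\ ,\qquad
\G(q,G)=V\ \mbox{ for some } q\in P\ .
\label{hyp}
\end{equation}
Let $g_a$ be a basis of $G$ and let $R\subset\vee^2G$ be a space of symmetric
tensors. The associated {\it chiral system} is
\begin{equation}
F(P,P)=0\ ,\qquad F(P,G)=0\ ,\qquad
\rho^{ab}F(g_a,g_b)=0\quad\mbox{for all }\rho\in R\ .
\label{ch}
\end{equation}
We claim that it is faithful for the space $E(R)$ of two-forms satisfying
\begin{equation}
\rho^{ab}\,F\bigl(\G(p,g_a),\G(p',g_b)\bigr)=0
\qquad\mbox{for all } p,p'\in P,\ \rho\in R\ .
\label{ER}
\end{equation}

To prove (i), note that $D_q^2=0$ for $q\in P$, whence
$D_q\cdot D_{\G(q,g)}=D_qD_q\cdot D_g=0$ for $g\in G$. Thus $D_q$ commutes
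with all $D_M$ whenever $\G(q,G)=V$. Such $q$ form a non-empty open subset of
$P$, so they span $P$, and we obtain the level one equation
\begin{equation}
F(P,V)=0\ .
\label{PV}
\end{equation}
For $p,p'\in P$ it follows that
\begin{equation}
D_{p'}D_p\cdot\rho^{ab}\{D_{g_a},D_{g_b}\}
=2\rho^{ab}\,D_{p'}\cdot[D_{\G(p,g_a)},D_{g_b}]
=2\rho^{ab}\,[D_{\G(p,g_a)},D_{\G(p',g_b)}]\ .
\end{equation}
The left side vanishes by \eqref{ch}, which gives \eqref{ER}.

To prove (ii), choose a complement $C$ of $P\op G$ in $\Sigma$, write
$t=t_P+t_G+t_C$, and put
\begin{equation}
B(t,t')=\G(t_G,t'_P)+\G\bigl(t_C\,,\,t'_P+t'_G+\tfrac12t'_C\bigr)\ .
\end{equation}
Then $B(t,t')+B(t',t)=\G(t,t')$ by \eqref{hyp}. Since $B(P,\Sigma)=0$, the
superconnection \eqref{ext} has $F(P,\Sigma)=0$. The coefficients of
$\rho^{ab}F(g_a,g_b)$ are the left sides of \eqref{ER}, and these vanish for
an $E(R)$-instanton. This proves the claim.

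In \eqref{four}, $R$ is spanned by the squares of the decomposable elements
$g$ of $G=S^-\ot\bC^2$. The spaces $\G(P,g)$ form one of the two families of
null two-planes, and \eqref{ER} is the usual equation
$F_{\dot\alpha\dot\beta}=0$.

\section{Case of arbitrary d, N=6}\label{any}

Here we prove (A). The plan is to impose $\Spin d$-invariant constraints,
independent of $E$, which express $F_{MN}$ as a second spinorial derivative of
a spinor-spinor two-form $\Phi_{MN}$ and place no restriction on the gauge
field at $\q=0$. Self-duality is then imposed on $\Phi$.

Let $S$ be the Dirac module, of dimension $s=2^{[d/2]}$. Its dual is
isomorphic to $S$. We take three copies of $S$, with bases $q_a,y_a,z_a$, and
three copies of the dual, with bases $\bar q^a,\bar y^a,\bar z^a$. The
non-zero values of $\G$ are
\begin{equation}
\G(q_a,\bar q^b)=\G(y_a,\bar y^b)=\G(z_a,\bar z^b)=(\g_M)_a{}^b\,e_M\ .
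\end{equation}
This is a non-degenerate $N{=}6$ supertranslation algebra, with both
chiralities present if $d$ is even. We denote the covariant derivatives by
the corresponding capital letters. The $\Spin d$-invariant constraints are
\begin{align}
F(q_a,t)=F(\bar y^a,t)&=0\qquad\mbox{for }
 t=q_b,\ y_b,\ \bar q^b,\ \bar y^b,\ \bar z^b\ ,\label{c1}\\
F(q_a,z_b)&=F(q_b,z_a)\ ,\label{c2}\\
F(\bar q^b,y_b)&=F(\bar z^b,z_b)\ ,\label{c3}
\end{align}
with summation over $b$ in the last line. We complete the system by requiring
that the two-form
\begin{equation}
\Phi_{MN}:=\frac1{2s}\,(\g_{NM})_c{}^a\,F(z_a,\bar y^c)
\qquad\mbox{lies in } E\ .
\label{c4}
\end{equation}
For equation \eqref{sd} this reads $T\Phi=\l\Phi$. The system
\eqref{c1}--\eqref{c4} is of level two, and it is invariant under the
stabiliser of $E$.

\head{Level 2 super self-duality}
By \eqref{c1} we have $\{Q_a,\bar Q^b\}=(\g_M)_a{}^bD_M$, and $\bar Y^c$
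anticommutes with both $Q_a$ and $\bar Q^b$. Hence $\bar Y^c$ commutes with
$D_M$. Since $\g_M$ is traceless, \eqref{c3} says that
$\{\bar Q^b,Y_b\}=\{\bar Z^b,Z_b\}$. We act on both sides with
$\bar Y^cQ_a$. On the left, \eqref{c1} gives
\begin{equation}
\bar Y^cQ_a\cdot\{\bar Q^b,Y_b\}
=(\g_M)_a{}^b\;\bar Y^c\cdot[D_M,Y_b]=(\g_{MN})_a{}^c\,F_{MN}\ .
\label{left}
\end{equation}
On the right, the operators $Q$, $\bar Y$ and $\bar Z$ anticommute with one
another, and $Q_a\cdot Z_b=Q_b\cdot Z_a$ by \eqref{c2}. Therefore
\begin{equation}
\bar Y^cQ_a\bar Z^b\cdot Z_b=\bar Z^b\bar Y^cQ_a\cdot Z_b
=\bar Z^b\bar Y^cQ_b\cdot Z_a=Q_b\bar Z^b\cdot F(z_a,\bar y^c)\ .
\label{right}
\end{equation}
The purpose of \eqref{c2} is now visible: it moves the free index $a$ from
the derivative to the curvature. Equating \eqref{left} and \eqref{right} and
taking the trace with $\g_{LK}/2s$, we find
\begin{equation}
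F_{KL}=\bigl\{Q_b\,,\,[\bar Z^b,\Phi_{KL}]\bigr\}\ .
\label{key}
\end{equation}
Every constant linear relation among the $\Phi_{KL}$ thus holds among the
$F_{KL}$. This proves (i).

\head{Extension of instantons}
In appendix \ref{appW} we construct, for every $d\ge4$, a tensor
$W_{ab}^{ce}$ depending linearly on a two-form $F$, such that
\begin{equation}
W_{ab}^{ce}=W_{ba}^{ce}\ ,\qquad
W_{ab}^{cb}=(\g_{MN})_a{}^c\,F_{MN}\ ,\qquad
(\g_{NM})_c{}^a\,W_{ab}^{ce}=2F_{MN}\,\delta_b^e\ .
\label{W}
\end{equation}
Take any gauge field $D_M=\p_M+A_M(x)$ and form $W(x)$ from its curvature.
Let $\q^a,\chi_a,\kappa_a$ be the odd coordinates belonging to
$q_a,\bar y^a,\bar z^a$, and let $\bar\q_a,\bar\chi^a,\bar\kappa^a$ belong to
$\bar q^a,y_a,z_a$. Define
\begin{equation}
\begin{aligned}
Q_a&=\frac{\p}{\p\q^a}\ ,\qquad&
\bar Q^b&=\frac{\p}{\p\bar\q_b}+\q^a(\g_M)_a{}^bD_M\ ,\\
\bar Y^a&=\frac{\p}{\p\chi_a}\ ,&
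Y_b&=\frac{\p}{\p\bar\chi^b}+(\g_M)_b{}^c\chi_cD_M\ ,\\
\bar Z^a&=\frac{\p}{\p\kappa_a}\ ,&
Z_b&=\frac{\p}{\p\bar\kappa^b}+(\g_M)_b{}^e\kappa_eD_M
      +\q^a\chi_c\kappa_e\,W_{ab}^{ce}\ .
\end{aligned}
\label{sol}
\end{equation}
This is \eqref{ext} with one cubic term added to a spinor potential. The
constraints \eqref{c1} do not involve $Z_b$ and hold by inspection. The other
components which enter the system are
\begin{equation}
\begin{aligned}
F(q_a,z_b)&=\chi_c\kappa_e\,W_{ab}^{ce}\ ,\qquad&
F(\bar q^b,y_b)&=\q^a\chi_c\,(\g_{MN})_a{}^cF_{MN}\ ,\\
F(z_b,\bar y^c)&=\kappa_e\q^a\,W_{ab}^{ce}\ ,&
F(\bar z^b,z_b)&=\q^a\chi_c\,W_{ab}^{cb}\ .
\end{aligned}
\end{equation}
These formulae are exact for any gauge algebra. The first two properties in
\eqref{W} give \eqref{c2} and \eqref{c3}. The first and third give
\begin{equation}
\Phi_{MN}=\frac1s\,\kappa_a\q^a\,F_{MN}(x)\ ,
\end{equation}
in agreement with \eqref{key}. Hence \eqref{c4} holds precisely when $A_M(x)$
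is an $E$-instanton. This proves (ii) and completes the proof of (A).

\section{Case of d=7,8}\label{eight}

We now turn to minimal superspaces. For $d{=}8$ we take the $\g_M$ real and
symmetric, with $G=S^+$ and $P=S^-$. For $d{=}7$ we take them imaginary and
antisymmetric; $G$ is the second copy of $S$, and $P$ will be a subspace of
the first. In both cases $\G(p,g)_M=p^{\sf T}\g_Mg$ for $p\in P$, $g\in G$.
The matrices $\g_{MN}$ are antisymmetric, so that
\begin{equation}
q^{\sf T}\g_M\g_Nq=\delta_{MN}\,q^{\sf T}q\ .
\label{orth}
\end{equation}
Thus \eqref{hyp} holds whenever $P$ contains a non-null spinor. In an
orthonormal basis $g_1,\ldots,g_8$ of $G$, an element $\rho\in\vee^2G$ is a
symmetric matrix, and \eqref{ER} becomes
\begin{equation}
F_{MN}\;p^{\sf T}\g_M\,\rho\,\g_N\,p'=0\qquad\mbox{for all } p,p'\in P\ .
\label{mat}
\end{equation}
A single $H$-invariant matrix $\rho$ will suffice.

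\subsection{H=Spin(7) $\subset$ Spin(8) and H=G$_2$ $\subset$ Spin(7)}
\label{s7}

In both dimensions $H$ is the stabiliser of a real unit spinor $\eta=g_8$,
and the invariant four-form is $T_{KLMN}=\eta^{\sf T}\g_{KLMN}\eta$. Let $P$
be the span of the spinors $\g_K\eta$. This is all of $S^-$ for $d{=}8$, and
the seven-dimensional G$_2$-submodule for $d{=}7$. The left sides of
\eqref{mat} are, up to sign,
\begin{equation}
m_{KL}(\rho)=F_{MN}\;\eta^{\sf T}\g_K\g_M\,\rho\,\g_N\g_L\,\eta\ .
\end{equation}
Using \eqref{orth}, and expanding $\g_K\g_{MN}\g_L$ in antisymmetrised
products, we obtain
\begin{equation}
m(\eta\eta^{\sf T})=F\ ,\qquad m(1)=2\,TF+2F\ .
\label{m}
\end{equation}
If $F$ lies in the Lie algebra of $H$, then $F_{MN}\g_{MN}\eta=0$. Since
$[F_{MN}\g_{MN},\g_L]=4F_{ML}\g_M$, this gives $m(1)=4F$, so that $\l=1$. As
$T$ is traceless, its eigenvalue on the complementary seven-dimensional
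module is $-3$ for Spin(7) and $-2$ for G$_2$. These are the normalisations
of \cite{DN}.

By \eqref{m}, the matrix $\rho=1-2(1+\l)\eta\eta^{\sf T}$ has
$m(\rho)=2(TF-\l F)$. We conclude from section \ref{chiral} that the
$H$-invariant level two system
\begin{equation}
F(P,P)=0\ ,\qquad F(P,G)=0\ ,\qquad
\sum_{i=1}^7F(g_i,g_i)=(2\l+1)\,F(\eta,\eta)
\label{oct}
\end{equation}
is faithful for \eqref{sd}, in both dimensions and for both eigenvalues. The
last constraint relates two $H$-singlets without setting either to zero. It
therefore lies outside the class searched by the algorithm of \cite{DN}.

\head{Comparison with the level 1 system}
For Spin(7) and $\l=1$, the system of \cite[section 3.1]{DN} requires that
$F(S^+,V)=0$ and that $F(S^-,V)$ lie in the 35-dimensional representation.
With $f_K=\g_K\eta$, the latter means that $\psi_{KM}=F(f_K,e_M)$ is
symmetric and traceless. This system is not faithful, as we now show.

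Take an abelian gauge algebra. The Bianchi identities give
\begin{equation}
\n_gF_{MN}=0\quad(g\in S^+)\ ,\qquad
\n_{f_K}F_{MN}=\p_M\psi_{KN}-\p_N\psi_{KM}\ .
\end{equation}
The part of the second equation antisymmetric in $K,M,N$ has vanishing right
side. Applying $\n_g$ to it, we get
\begin{equation}
(g^{\sf T}\g_Lf_{[K})\,\p_{|L|}F_{MN]}=0\qquad\mbox{for all } g\in S^+\ .
\label{over}
\end{equation}
The symbol of \eqref{over} at $\xi\in\bC^8$ sends $F$ to the three-forms
$\alpha_g\wedge F$, where $(\alpha_g)_K=\xi_L\,g^{\sf T}\g_Lf_K$. For
$\xi\neq0$, Clifford multiplication by $\xi$ has rank at least four on $S^+$,
so the $\alpha_g$ span at least four dimensions. A non-zero two-form is
divisible by at most two independent one-forms. The symbol is therefore
injective for all complex $\xi\ne0$. By the Nullstellensatz, \eqref{over}
then forces all derivatives of $F$ of some fixed order to vanish.

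Only a finite-dimensional space of abelian curvatures can thus extend. On the
other hand, $\p\bar\p h$ lies in ${\rm su}(4)\subset{\rm spin}(7)$ for every
harmonic function $h$ on $\bC^4$. All of these instantons extend to solutions
of \eqref{oct}.

\subsection{H $\subset$ Spin(8) the stabiliser of a self-dual four-form}

Let $T$ be any self-dual or anti-self-dual four-form in $d{=}8$. The
symmetric matrix $\hat T=\frac1{24}T_{KLMN}\g_{KLMN}$ then vanishes on one
half-spinor module, which we call $S^-$. For any four-form,
\begin{equation}
F_{MN}\,\g_M\hat T\g_N=(TF)_{MN}\,\g_{MN}+(\mbox{terms of degree six})\ .
\label{sand}
\end{equation}
It suffices to check this for $F=e_1\wedge e_2$ and a monomial $\hat T$. The
left side is then $2\hat T\g_{12}$, $0$ or $-2\hat T\g_{12}$, according as
the monomial contains none, one or both of the indices $1,2$.

Let $\g_9$ be the chirality operator, equal to $\pm1$ on $S^\pm$. In our case
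the left side of \eqref{sand} annihilates $S^+$, so it changes sign on right
multiplication by $\g_9$. This multiplication interchanges degrees two and
six. Hence \eqref{sand} equals $(TF)_{MN}\g_{MN}(1-\g_9)$, and
\begin{equation}
F_{MN}\,\g_M(\hat T-2\l)\g_N=2\,(TF-\l F)_{MN}\,\g_{MN}
\qquad\mbox{on } S^-\ .
\end{equation}
The $\g_{MN}$ are linearly independent on $S^-$. By \eqref{mat}, the system
\begin{equation}
F(S^-,S^-)=0\ ,\qquad F(S^-,S^+)=0\ ,\qquad
(\hat T-2\l)^{ab}\,F(g_a,g_b)=0
\end{equation}
is faithful for \eqref{sd}, for every $\l$. It is invariant under the
stabiliser of $T$. This covers all eigenvalues of the Spin(7),
${\rm Sp}(2)\cdot{\rm Sp}(1)$ and SO(4) examples of \cite{DN}.

\section{Case of d$\,\ge\,$12}\label{twelve}

We next prove (B). Appendix \ref{appP} shows that for $d\ge12$ the minimal
superspace contains subspaces $P=\langle q_1,q_2\rangle$ and $G$, with
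$P\cap G=0$ and $\G(P,P)=\G(G,G)=0$, such that the map
\begin{equation}
G\to V\op V\ ,\qquad g\mapsto\bigl(\G(q_1,g),\G(q_2,g)\bigr)
\label{onto}
\end{equation}
is surjective. In particular \eqref{hyp} holds, and we may choose
$g^i_M\in G$ with
\begin{equation}
\G(q_j,g^i_M)=\delta^i_j\,e_M\ ,\qquad i,j=1,2\ .
\end{equation}
These are two copies of the algebra of scalar and vector supercharges
familiar from twisted superspace \cite{BBM}. Consider the chiral system
\begin{equation}
F(P,P)=0\ ,\qquad F(P,G)=0\ ,\qquad r^{MN}F(g^1_M,g^2_N)=0\ ,
\label{big}
\end{equation}
where $r$ runs over the antisymmetric tensors annihilating $E$. The left side
of \eqref{ER} vanishes identically for $p=p'=q_i$, and it equals
$\pm\frac12r^{MN}F_{MN}$ for $\{p,p'\}=\{q_1,q_2\}$. Thus $E(R)=E$, and
\eqref{big} is faithful for $E$. This proves (B). The choice of spinors will
in general break the stabiliser of $E$.

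\section{Case of d=4n$\,\ge\,$8}\label{fourn}

For two infinite families we can keep both the symmetry and $N{=}1$. Let
$\beta$ be the non-degenerate bilinear form on $S^+\op S^-$ for which the
$\g_M$ are self-adjoint. It is symmetric or skew, and $S^+$ is orthogonal to
$S^-$. We take $G$ and $P$ to be the two half-spinor modules, in an order to
be specified, with $\G(p,g)_M=\beta(p,\g_Mg)$. Condition \eqref{hyp} holds in
either order, by \eqref{orth} for $d{=}8$ and by appendix \ref{appP} for
$d\ge12$. Using $\beta$ to regard $\rho\in G\ot G$ as an endomorphism of $G$,
we may write \eqref{ER} as
\begin{equation}
F_{MN}\,\g_M\,\rho\,\g_N=0\qquad\mbox{on } P\ .
\label{endo}
\end{equation}
Below, $H$ is named by its image in SO$(d)$.

\subsection{H=U(2n)}

The element
\begin{equation}
\hat J=\prod_{k=1}^{2n}\frac{1+\g_{2k-1}\g_{2k}}{\sqrt2}\ \in\ \Spin d
\end{equation}
covers a complex structure $J$, defined by $\g_M\hat J=\hat J\,J_{KM}\g_K$.
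It commutes with the preimage of U$(2n)$. Its adjoint with respect to $\beta$
is $\hat J^{-1}$, and $\hat J^2=\g_1\cdots\g_d$ equals $+1$ on one
half-spinor module and $-1$ on the other. Hence $\hat J$ corresponds to a
symmetric tensor on exactly one of the two modules. We call that module $G$
and take $\rho=\hat J|_G$. Then
\begin{equation}
F_{MN}\,\g_M\hat J\g_N=\hat J\,(JF)_{KN}\g_K\g_N
=\hat J\left(\tr(JF)+\tfrac12[J,F]_{KN}\,\g_{KN}\right)\ ,
\end{equation}
where the trace and commutator refer to the vector indices. The identity and
the $\g_{KN}$ are independent on $P$. So \eqref{endo} is equivalent to
$[J,F]=0$ and $\tr(JF)=0$, that is, to $F\in{\rm su}(2n)$. These are the
Hermitian Yang-Mills equations. The chiral system \eqref{ch} with this single
$\rho$ is U$(2n)$-invariant and faithful for them.

\subsection{H=Sp(n)$\cdot$Sp(1)}

Write $V=\bC^{2n}\ot\bC^2$. For $[u]\in\bC{\rm P}^1$, the space
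$L_u=\bC^{2n}\ot u$ is a maximal null subspace. The quaternionic instanton
equation $F\in{\rm sp}(n)$ says that $F$ vanishes on every $L_u$ \cite{W}.
Let $\eta_u$ be the pure spinor annihilated by $L_u$, which is unique up to
scale. The family is connected, so all the $\eta_u$ lie in one half-spinor
module $G$. Let $R$ be the span of the squares $\eta_u\ot\eta_u$. It is
$H$-invariant.

The space $\G(P,\eta_u)$ is the orthogonal complement of the annihilator of
$\eta_u$, namely $L_u^\perp=L_u$. Hence \eqref{ER} reads $F(L_u,L_u)=0$, and
the system
\begin{equation}
F(P,P)=0\ ,\qquad F(P,G)=0\ ,\qquad F(\eta_u,\eta_u)=0\quad\mbox{for all }u
\label{quat}
\end{equation}
is faithful for the quaternionic instanton equation. This completes the proof
of (C).

Moreover, \eqref{quat} makes the following linear system, with spectral
parameter $u$, compatible:
\begin{equation}
D_p\,\varphi=0\quad(p\in P)\ ,\qquad D_{\eta_u}\varphi=0\ ,\qquad
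D_v\,\varphi=0\quad(v\in L_u)\ .
\label{lax}
\end{equation}
Indeed, these directions span a subalgebra of the supertranslations, on which
the curvature vanishes. Given \eqref{quat}, \eqref{PV} and $F(L_u,L_u)=0$,
only $F(\eta_u,L_u)$ remains to be checked. It vanishes because
$D_{\eta_u}^2=0$ and each $D_v$ in \eqref{lax} is of the form
$\{D_{\eta_u},D_p\}$. Thus \eqref{lax} extends Ward's linear system \cite{W}
to the minimal superspace of $\Spin{4n}$.

\section{Concluding remarks}

Every equation \eqref{sd} is the exact bosonic content of a set of
$H$-invariant linear constraints on spinor-spinor curvatures. Any instanton
extends to a solution by an explicit local formula, \eqref{ext} or
\eqref{sol}, with no further differential equation to be solved. The main
freedom we have used beyond \cite{DN} is that of relating isomorphic
components of the supercurvature to each other, as in \eqref{c3} and
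\eqref{oct}.

We do not claim that $N{=}6$ is the least value for which (A) holds. For the
six- and nine-dimensional examples of \cite{DN} we have given faithful
systems only in this extended superspace. Our systems also leave many
supercurvature components free, and we have not determined their full
component multiplets. As to the question of linear systems raised at the end
of \cite{DN}, we have one for \eqref{quat}, but we make no such claim for the
others.

\appendix
\numberwithin{equation}{section}
\section{Construction of the tensor W}\label{appW}

Here $I,J,K$ denote pairs $M<N$, with $\g_I=\g_M\g_N$ and
$\g_I^{-1}=\g_N\g_M$. Sums over pairs are written explicitly. We have
\begin{equation}
\tr(\g_I^{-1}\g_J)=s\,\delta_{IJ}\ ,\qquad
\g_I\g_J=\varepsilon_{IJ}\,\g_J\g_I\ ,\qquad
\varepsilon_{IJ}=(-1)^{|I\cap J|}\ .
\end{equation}

We first show that the matrix $s+\varepsilon$ is invertible. Let $\nu$ be the
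incidence matrix with $\nu_{MI}=1$ if $M\in I$ and $\nu_{MI}=0$ otherwise.
Let $U$ denote a square matrix, of the appropriate size, with all entries
equal to one. Since $(\nu^{\sf T}\nu)_{IJ}=|I\cap J|$,
\begin{equation}
\varepsilon=U-2\,\nu^{\sf T}\nu+4\ ,\qquad \nu\nu^{\sf T}=(d-2)+U\ .
\end{equation}
Thus $\nu^{\sf T}\nu$ has eigenvalue $2d-2$ on the constant vector, and
eigenvalues $d-2$ and $0$ on its orthogonal complement. The eigenvalues of
$\varepsilon$ are therefore
\begin{equation}
\tfrac12(d-4)(d-5)-2\ ,\qquad 8-2d\ ,\qquad 4\ .
\end{equation}
For $d\ge4$ we have $s=2^{[d/2]}>\max(2,\,2d-8)$. Hence $s+\varepsilon$ is
positive definite.

Let $\mu=(s+\varepsilon)^{-1}$ and define
\begin{equation}
w_{ab}^{ce}=2\sum_{J,K}\mu_{JK}\,F_K\,(\g_J)_a{}^c\,(\g_J^{-1}\g_K)_b{}^e\ ,
\qquad W_{ab}^{ce}=w_{ab}^{ce}+w_{ba}^{ce}\ .
\end{equation}
The first property in \eqref{W} holds by definition. For the second, we use
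$\g_J^{-1}\g_K\g_J=\varepsilon_{KJ}\g_K$ to find
\begin{equation}
w_{ab}^{cb}+w_{ba}^{cb}
=2\sum_{J,K}(s\,\delta_{KJ}+\varepsilon_{KJ})\,\mu_{JK}\,F_K\,(\g_K)_a{}^c
=2\sum_KF_K\,(\g_K)_a{}^c\ .
\end{equation}
For the third, we use $\g_J\g_I^{-1}\g_J^{-1}=\varepsilon_{IJ}\g_I^{-1}$ to
find
\begin{equation}
(\g_I^{-1})_c{}^a\,(w_{ab}^{ce}+w_{ba}^{ce})
=2\sum_{J,K}(s\,\delta_{IJ}+\varepsilon_{IJ})\,\mu_{JK}\,F_K\,
(\g_I^{-1}\g_K)_b{}^e=2F_I\,\delta_b^e\ .
\end{equation}
This establishes \eqref{W}.

\section{Pairs of spinors in d$\,\ge\,$12 dimensions}\label{appP}

Fix a maximal torus of $\Spin d$. Let $P_0,G\subset\Sigma$ be torus-invariant
subspaces with $P_0\cap G=0$ and $\G(P_0,P_0)=\G(G,G)=0$. For a subspace
$L\subset V$, let $r(L)$ be the rank of the map
\begin{equation}
L\ot P_0\to G^*\ ,\qquad v\ot q\mapsto\langle v,\G(q,\,\cdot\,)\rangle\ .
\end{equation}
Suppose that
\begin{equation}
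r(L)>d\quad\mbox{for }\dim L=1\ ,\qquad r(L)\ge2d\quad\mbox{for }\dim L=2\ .
\label{rank}
\end{equation}
Then \eqref{onto} is surjective for generic $q_1,q_2\in P_0$. Indeed, it
fails to be surjective exactly when
$\langle v,\G(q_1,\cdot)\rangle+\langle w,\G(q_2,\cdot)\rangle$ vanishes on
$G$ for some point $[v,w]$ of the projective space of $V\op V$. For fixed
$[v,w]$ this imposes $r(\bC v+\bC w)$ independent linear conditions on
$(q_1,q_2)$. The points with $v,w$ dependent form a variety of dimension $d$,
and the others one of dimension $2d-1$. By \eqref{rank}, the bad pairs
$(q_1,q_2)$ have positive codimension.

It is enough to verify \eqref{rank} when $L$ is spanned by weight vectors.
The locus in the Grassmannian where $r$ is least is closed and
torus-invariant, so it contains a fixed point; and the weights of $V$ are
distinct. In the Fock basis of the spinors, a weight vector of $V$ acts as a
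creation or annihilation operator. The only exception is the vector of weight
zero for odd $d$, which acts diagonally and invertibly.

\subsection{d=0,4,5,6,7 (mod 8), d$\,\ge\,$12}

Take $P_0$ and $G$ to be the two irreducible summands of $\Sigma$, in either
order, and let $\sigma$ be their dimension. Then $r(L)$ is the dimension of
the image of $P_0$ under Clifford multiplication by $L$. One weight vector
reaches at least half of the Fock states of the target, and two reach at
least three quarters. We have $\sigma=32$ for $d{=}12$, and $\sigma\ge4d$ for
$d\ge13$. Hence $3\sigma/4\ge2d$ and $\sigma/2>d$, which is \eqref{rank}.

\subsection{d=1,2,3 (mod 8), d$\,\ge\,$17}

Now $\Sigma=S$ is irreducible and
$\langle v,\G(q,g)\rangle=\beta(g,vq)$, where $\beta$ is the invariant
pairing of $S$ with the module $S'$ containing the Clifford products $vq$.
Single out eight Fock modes. Call the set $I\subset\{1,\ldots,8\}$ of those
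which are occupied the {\it pattern} of a state, and $|I|$ its {\it degree}.
In each of $S$ and $S'$, every pattern is shared by $\tau=\dim S/256$ states.

The pairing $\beta$ matches degree $k$ with degree $8-k$, and Clifford
multiplication changes the degree by at most one. We may therefore take $P_0$
to be the span of the states of degree at most 3, and $G$ the span of those
of degree at least 5. Then $r(L)$ counts the states of $S'$ of degree at most
3 which are reached from $P_0$ by the weight vectors in $L$.

The creation operator of a selected mode $i$ reaches the patterns with
$i\in I$ and $|I|\le3$. Its annihilation operator reaches those with
$i\notin I$ and $|I|\le2$. Each family has $1+7+21=29$ members, giving
$29\tau$ states.

For $d\ge19$, any other weight vector reaches at least half of the $93\tau$
states of degree at most 3. Here $\tau=2$ for $d{=}19$, and
$\tau=2^{[(d-1)/2]-8}\ge16$ for $d\ge25$. So $r(L)\ge29\tau\ge2d$ for every
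$L\ne0$.

For $d=17,18$ we have $\tau=1$. For $d{=}17$ the remaining weight vector
reaches all 93 patterns. For $d{=}18$ the two remaining weight vectors reach
the 29 patterns of degree 0 or 2 and the 64 patterns of degree 1 or 3,
respectively. Thus $r(L)\ge29>d$ for lines. For planes we need only consider
unions of two families of size 29:
\begin{center}
\begin{tabular}{|l|c|}
\hline
families & size of union\\
\hline
two creation families & 51\\
a creation family and an annihilation or even family & $\ge50$\\
two annihilation families & 36\\
an annihilation family and the even family & 36\\
\hline
\end{tabular}
\end{center}
In all cases $r(L)\ge36\ge2d$. This proves \eqref{rank}, and with it the
existence of the spinors used in section \ref{twelve}.

\end{document}
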